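\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\loc}{{\rm Loc}}
\newcommand{\src}{{\rm Src}}
\newcommand{\dend}{{\rm DEnd}}
\newcommand{\red}{{\rm Red}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\id}{{\rm id}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Eu}{{\sf E}}
\newcommand{\ot}{\otimes}

\title{Strict Liftings of Local Operations\\ to an Euler-Lagrange Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
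We study the operad $\dend_*$ of multilinear local differential operators
on the horizontal de~Rham complex of an infinite jet bundle. Markl and
Shnider showed that it has no homology in positive degrees, so that
identities between local operations on functionals lift to horizontal forms
up to homotopy. We prove (Theorem~\ref{main}) that they lift exactly: the
projection from the degree zero cycles of $\dend_*$ to its zeroth homology
has a section which is a morphism of operads. We also compute the homology
in all degrees. Both results hold for every fibre bundle with base and fibre
of positive dimension, and over $\R^N$ the section is explicit. As an
application, every local Poisson bracket lifts to a differential graded Lie
algebra structure given by local differential operators, with no higher
brackets (Theorem~\ref{poisson}). This answers a question that goes back to
Soloviev.
\end{abstract}

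\noindent
\begin{tabular}{@{}ll}
{\bf Plan of the paper:} & \ref{intro}.~Introduction\\
& \ref{toy}.~A first toy\\
& \ref{models}.~Larger models\\
& \ref{results}.~Main results\\
& \ref{proofs}.~Proofs\\
& \ref{appl}.~Applications
\end{tabular}

\medskip\noindent
{\bf Classification:} 58A20, 18M60, 37K06

\noindent
{\bf Keywords:} local differential operator, horizontal complex, operad,
Poisson bracket

\section{Introduction}\label{intro}

A Poisson bracket of local functionals is computed from their densities,
and on densities the Jacobi identity usually holds only up to a divergence.
Barnich, Fulp, Lada and Stasheff~\cite{BFLS} organized these divergences into
a strong homotopy Lie algebra $l_1=d_H,l_2,l_3,\ldots$ on the horizontal
complex. Markl and Shnider~\cite{MS} showed that all the $l_k$ can be chosen
to be local differential operators (LDOs). They deduced this from their main
theorem, which says that the operad $\dend_*$ of such operators is acyclic in
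positive degrees and describes its zeroth homology. Over an $N$-dimensional
base their construction allows nonzero brackets up to $l_{N+2}$. We show that
none of the higher brackets is needed, and that the same is true for every
algebraic structure defined by local operations on functionals.

The earlier results in this direction are of two kinds. Those of the first
kind do not require the brackets to be differential operators. An observation
of Markl, recorded in~\cite[Theorem~1.2]{Ba}, removes $l_k$ for $k\geq4$ by
means of a linear contracting homotopy. Schiavina and Schnitzer~\cite{SS},
who also credit Khavkine, obtain a strict dg Lie algebra on a resolution of
the Hamiltonian functionals of a local symplectic form. Their constructions
rest on homotopies for the variational bicomplex, among them the vertical
one, which is an integral operator.

Those of the second kind keep differential operators but treat special
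brackets. Soloviev~\cite{So1} found divergence terms that make the Jacobi
identity exact for ultralocal and for constant coefficient brackets, and
Bering~\cite{Be} found a family of such terms in the constant ultralocal
case. Soloviev's formula fails for the second Hamiltonian structure of the KdV
equation~\cite[Section~8]{So2}. The general question, whether the divergence
term can be chosen so that the Jacobi identity is exact, is stated by
Dickey~\cite{Di}, who attributes it to Soloviev. Corollary~\ref{soloviev}
answers it affirmatively.

Our method is to smear densities with elements of a non-unital commutative
algebra that resolves the functions on the base. Using such a resolution to
obtain a strict model of a de~Rham complex is an idea of Beilinson and
Drinfeld~\cite{BD}. In general it gives a complex much larger than the
horizontal one. We add two things. Over $\R^N$, the logistic function
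generates an algebra for which the model is the horizontal complex itself.
Over any base, the horizontal complex absorbs the excess, by an isomorphism
which is an LDO in both directions.

The formula is easiest to see for one independent and one dependent variable,
so we begin with that case. Section~\ref{models} introduces smearing in
general and settles the case of $\R^N$. The full statement is in
Section~\ref{results}.

\section{A first toy}\label{toy}

Let $\loc$ be the algebra of smooth functions of $x$ and finitely many of the
variables $u_0=u$, $u_1=u_x,\ldots$. Let $D$ be the total derivative and
$\Eu=\sum_j(-D)^j\,\partial/\partial u_j$ the Euler operator. A Hamiltonian
operator $P=\sum p_jD^j$ defines the Lie bracket
\[
\textstyle\{\int f,\int g\}=\int \Eu(f)\,P\,\Eu(g)
\]
on $\loc/D\loc$.

The Jacobi identity holds in particular for functionals
$\int t(x)f$ containing a given function $t$. The bracket of two such
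functionals contains products of derivatives of $t$. Suppose that every such
product is a linear combination of derivatives of $t$. Integration by parts
then returns the bracket to the form $\int t\,[f,g]$, and we may hope that
$[f,g]$ is a Lie bracket. The logistic function $t=1/(1+e^{-x})$ has this
property, because $t'=t-t^2$.

To make this precise, regard $t$ as an indeterminate and put
\[
\Theta_0:=t\,\R[t],\qquad \nabla:=t(1-t)\frac d{dt}.
\]
Since $\nabla t^k=k(t^k-t^{k+1})$, the elements $t,\nabla t,\nabla^2t,\ldots$
form a basis of $\Theta_0$.

\begin{lemma}\label{pi}
The map $\pi:\Theta_0\ot\loc\to\loc$ given by
\[
\pi(t^{k+1}g):=\Bigl(1+\frac D1\Bigr)\cdots\Bigl(1+\frac Dk\Bigr)g,
\qquad k\geq0,
\]
identifies the cokernel of $D+\nabla$ with $\loc$. The inverse is
$f\mapsto tf$.
\end{lemma}

\begin{proof}
For $k\geq1$ we have $(D+\nabla)(t^kg)=t^k(D+k)g-kt^{k+1}g$. Hence
$\pi(D+\nabla)=0$, and by induction $t^{k+1}g$ is congruent to
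$t\,\pi(t^{k+1}g)$ modulo the image of $D+\nabla$.
\end{proof}

Let a tilde denote the substitution of $D+\nabla$ for $D$, and define
\begin{equation}\label{toybracket}
[f,g]:=\pi\bigl(\tilde\Eu(tf)\cdot\tilde P\,\tilde\Eu(tg)\bigr).
\end{equation}
For example, $P=D$ gives
$[u,u^2/2]=\pi(t^2u_x+(t^2-t^3)u)=(u_x+u_{xx})/2$. It is a special case of
Theorem~\ref{flat} below that, for every Hamiltonian $P$,
formula~(\ref{toybracket}) is a Lie bracket on $\loc$ which induces
$\{-,-\}$.

To include forms of lower degree, put
$\Theta_1:=t(1-t)\R[t]\,e$, where $e$ has degree one, $e^2=0$, $\nabla e=0$,
and let $d(be):=b$. Then $\Theta=\Theta_0\oplus\Theta_1$ is a commutative dg
algebra without unit, and evaluation at $t=1$ is a morphism $\Theta\to\R$.
It resembles the path and loop construction of~\cite{BCSS}. The
$\R[\nabla]$-modules $\Theta_0$ and $\Theta_1$ are free on $t$ and
$(\nabla t)e$ respectively. Therefore, as a complex of $\R[\nabla]$-modules,
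\begin{equation}\label{theta}
\Theta\cong\bigl(\R[\nabla]\stackrel{\nabla}{\longrightarrow}\R[\nabla]\bigr),
\end{equation}
the Koszul resolution of $\R$.

\section{Larger models}\label{models}

From now on $E\to M$ is a smooth fibre bundle of second countable manifolds,
with $\dim M=N\geq1$ and fibres of dimension $r\geq1$. By a {\em chart\/} we
mean a disjoint union of open subsets of $E$ with fibred coordinates
$(x^i,u^a)$. Since $E$ has finite covering dimension, it is covered by
finitely many charts $U_\nu$. We fix such a cover and a subordinate partition
of unity $\lambda_\nu$.

Over a chart we have jet coordinates $u^a_J$, vertical derivatives
$\partial^a_J=\partial/\partial u^a_J$ and total derivatives
$D_i=\partial/\partial x^i+\sum u^a_{J+i}\partial^a_J$. They satisfy
\begin{equation}\label{comm}
[\partial^a_J,D_i]=\partial^a_{J-i},
\end{equation}
where the right side is zero if the $i$-th entry of $J$ is zero. We write
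$\partial^\alpha$ for a monomial in the $\partial^a_J$.

Let $\Omega^k=\Omega^{k,0}(J^\infty E)$ be the space of horizontal $k$-forms,
with differential $d_H$. Each form has finite {\em order\/}, that is, it is
defined on some $J^mE$. We put
\[
\loc:=\Omega^0,\qquad W:=\Omega^N,\qquad \Omega_s:=\Omega^{N-s},\qquad
\cF:=W/d_H\Omega^{N-1}=H_0(\Omega_*).
\]
The elements of $\cF$ are the {\em local functionals}. The Euler operator
$\Eu:W\to\src$ takes values in the space of source forms. It has components
$\Eu_a=\sum_J(-D)^J\partial^a_J$ and satisfies $\Eu\,d_H=0$,
see~\cite{An}.

If $V$ is one of the spaces $\Omega^k$ or $\src$, then $V_{\leq m}$ denotes
the subspace of elements of order at most $m$. For a countable direct sum
$V=\bigoplus_{j\geq0}V^j$ of such spaces we put
$V_{\leq m}:=\bigoplus_{j\leq m}V^j_{\leq m}$. The sum of countably many
copies of $V$ is denoted $V^{(\infty)}$.

\begin{definition}
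A multilinear map $A:V^1\ot\cdots\ot V^n\to V'$ between such spaces is an
{\em LDO\/} if for each $m$ there is an $m'$ with the following property. On
$V^1_{\leq m}\ot\cdots\ot V^n_{\leq m}$ the map $A$ takes values in
$V'_{\leq m'}$, and over each chart it is a multidifferential operator of
order at most $m'$ in the coordinates of $J^mE$, with coefficients defined on
$J^{m'}E$.
\end{definition}

LDOs can be composed and restricted to open subsets of $E$. On
$\loc_{\leq m}$, the operator $D^I\partial^\alpha$ equals
$(\partial/\partial x)^I\partial^\alpha$ plus terms with fewer
$x$-derivatives. So over a chart each scalar component of an LDO has a unique
expansion
\begin{equation}\label{expand}
A(f_1,\ldots,f_n)=\sum c_{I_1,\alpha_1,\ldots,I_n,\alpha_n}
\prod_{j=1}^n D^{I_j}\partial^{\alpha_j}f_j .
\end{equation}
The only restriction is that, for each $m$, finitely many terms involve no
$\partial^a_J$ with $|J|>m$. For $E=\R^N\times\R$ this is the definition
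of~\cite{MS}.

\begin{definition}
For $n\geq1$, a {\em local operation\/} is a map $\cF^{\ot n}\to\cF$ induced
by an LDO $W^{\ot n}\to W$. Local operations form an operad
$\cL=\{\cL(n)\}_{n\geq1}$.
\end{definition}

For $E=\R^N\times\R$ the next statement is \cite[Theorem~5.2 and
Corollary~6.6]{MS}. The general case is proved, independently of the rest of
the paper, at the beginning of Section~\ref{proofs}.

\begin{proposition}\label{left}
Fix $n\geq1$ and $k_1,\ldots,k_n$. Let $O^k$ be the space of LDOs
$\Omega^{k_1}\ot\cdots\ot\Omega^{k_n}\to\Omega^k$, with the differential
$A\mapsto d_HA$. Then $H^k(O^*)=0$ for $k<N$. If all values of $A\in O^N$ are
$d_H$-exact, then $A\in d_HO^{N-1}$.
\end{proposition}

Let $\cO=C^\infty(M)$, let $T$ be the module of vector fields on $M$, and let
$\cD$ be the ring of differential operators of finite order on $M$. The space
$W$ is a right $\cD$-module, with $w\cdot X=-d_Hi_Xw$ for $X\in T$. We use two
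standard facts about the Spencer complex
$\Sp_s=\cD\ot_\cO\bigwedge^sT$, $0\leq s\leq N$; see~\cite{Ri,BD}. It is a
projective resolution of the left $\cD$-module $\cO$. Contraction of top
forms with polyvectors, with a sign depending on the degree, is an
isomorphism of complexes
\begin{equation}\label{spencer}
W\ot_\cD\Sp\cong\Omega_*.
\end{equation}

\begin{definition}
A {\em smearing algebra\/} is a non-negatively graded chain complex $B$ of
left $\cD$-modules with an $\cO$-bilinear, associative, graded commutative
product for which the differential and the vector fields are derivations,
together with a multiplicative $\cD$-linear chain map $\epsilon:B\to\cO$. No
unit is required.
\end{definition}

\begin{proposition}\label{smear}
Let $B$ be a smearing algebra.
\begin{itemize}
\item[(i)] The operad $\cL$ acts on $W\ot_\cD B$ by chain maps, and
$\id\ot\epsilon:W\ot_\cD B\to\cF$ is a morphism of $\cL$-algebras.
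\item[(ii)] Suppose $B_s=\cD\ot_\cO\Gamma_s$, where $\Gamma_s$ is a finite or
countable sum of modules $\bigwedge^kT$. Then $\cL$ acts on the spaces
$W\ot_\cD B_s=W\ot_\cO\Gamma_s$ by LDOs.
\end{itemize}
\end{proposition}

\begin{proof}
Let $A:\Omega^{k_1}\ot\cdots\ot\Omega^{k_n}\to\Omega^k$ be an LDO. For fixed
arguments $v_j$ and variable $\varphi_j\in\cO$, the Leibniz rule gives
\begin{equation}\label{leib}
A(\varphi_1v_1,\ldots,\varphi_nv_n)=
\sum_\mu v'_\mu\,(P_{\mu1}\varphi_1)\cdots(P_{\mu n}\varphi_n)
\end{equation}
for a unique element $\sum_\mu v'_\mu\ot P_{\mu1}\ot\cdots\ot P_{\mu n}$ of
$\Omega^k\ot_\cO\cD\ot_\cO\cdots\ot_\cO\cD$, where each $\cD$ is a left
$\cO$-module. Define
\begin{equation}\label{AB}
A^B(v_1\ot b_1,\ldots,v_n\ot b_n):=
\sum_\mu v'_\mu\ot(P_{\mu1}b_1)\cdots(P_{\mu n}b_n)\in\Omega^k\ot_\cO B.
\end{equation}
Replacing $v_j$ by $\psi v_j$, $\psi\in\cO$, replaces $P_{\mu j}$ by
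$P_{\mu j}\psi$. So $A^B$ is defined on the spaces $\Omega^{k_j}\ot_\cO B$.

The ring $\cD$ is generated by $\cO$ and $T$. Hence the formula that expands
an element of $\cD$ applied to a product is the same in $B$ as in $\cO$. By
the uniqueness in~(\ref{leib}), it follows that
\begin{equation}\label{functor}
(A\circ_jA')^B=A^B\circ_j(A')^B,\qquad \id^B=\id,
\end{equation}
where $\circ_j$ is substitution into the $j$-th argument. Since $B$ is graded
commutative, $A\mapsto A^B$ respects permutations, with the Koszul signs.
Since the differential of $B$ is a $\cD$-linear derivation, $A^B$ is a chain
map for that differential. The construction is natural in $B$, and
$A^\cO=A$.

For $w\in W$ and $X\in T$ we have
$d_H(\varphi\,i_Xw)=-\varphi\,(w\cdot X)+X(\varphi)w$, so
\[
d_H^B(i_Xw\ot b)=-w\cdot X\ot b+w\ot Xb.
\]
The forms $i_Xw$ span $\Omega^{N-1}$. Therefore the cokernel of
$d_H^B:\Omega^{N-1}\ot_\cO B\to W\ot_\cO B$ is $W\ot_\cD B$.

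Now let $A:W^{\ot n}\to W$ induce a local operation. Then $A\circ_jd_H$ has
exact values, so it equals $d_HA_j$ for an LDO $A_j$, by
Proposition~\ref{left}. By~(\ref{functor}), $A^B$ descends to $W\ot_\cD B$.
If $A$ induces the zero operation, then $A=d_HA'$ by the same proposition,
and $A^B=d_H^B(A')^B$ descends to zero. This proves~(i).

For~(ii), fix $m$ and the degrees of the arguments. An element of
$(W\ot_\cO\Gamma_s)_{\leq m}$ is a sum of terms $w\ot b$, where $b$ runs
through a fixed finite set and $w\in W_{\leq m}$ is obtained from the element
by an operator of order zero. Differential operators of bounded order on $M$
form a finitely generated projective $\cO$-module. So for
$v_j\in W_{\leq m}$ we may take the finitely many $P_{\mu j}$ in~(\ref{leib})
independent of the $v_j$, and then $v'_\mu$ is a multidifferential operator in
the $v_j$. Write each of the finitely many products in~(\ref{AB}) as a finite
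sum $\sum P\ot\gamma$ with $P\in\cD$ and $\gamma\in\Gamma_*$. The output
becomes a finite sum of terms $(v'_\mu\cdot P)\ot\gamma$, as required.
\end{proof}

The tensor power $\Theta^{\ot L}$ has commuting derivations
$\nabla_1,\ldots,\nabla_L$. By~(\ref{theta}) it is the Koszul resolution of
$\R$ over $\R[\nabla_1,\ldots,\nabla_L]$. Given a smooth map
$y=(y^1,\ldots,y^L):M\to\R^L$, put
\begin{equation}\label{By}
B(y):=\cO\ot_\R\Theta^{\ot L},\qquad
X(\varphi\ot b):=X(\varphi)\ot b+\sum_l\varphi X(y^l)\ot\nabla_lb .
\end{equation}
This formula defines a flat connection, so $B(y)$ is a smearing algebra. Its
augmentation to $\cO$ is a quasi-isomorphism.

\begin{theorem}\label{flat}
If $M=\R^N$, then $\cL$ acts on $\Omega_*$ by chain maps which are LDOs and
which induce the given operations on $\cF$.
\end{theorem}

\begin{proof}
Take $y=\id$. Since $\cD=\cO\ot\R[\partial/\partial x^1,\ldots,
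\partial/\partial x^N]$, the complex $B(\id)$ is the Spencer complex. Apply
Proposition~\ref{smear} and~(\ref{spencer}).
\end{proof}

Explicitly, to obtain the action on densities one multiplies each argument by
$t_1\cdots t_N$, replaces $D_i$ by $D_i+\nabla_i$ in~(\ref{expand}), and
applies the map $\pi$ of Lemma~\ref{pi} in each variable. This
gives~(\ref{toybracket}). In all degrees, the coefficients of the lifted
operator are real linear combinations of total derivatives of the
coefficients of $A$.

\section{Main results}\label{results}

Let $\dend_k(n)$ be the space of maps $(\Omega_*)^{\ot n}\to\Omega_*$ of
degree $k$ whose components are LDOs, with the differential
\[
\delta A=d_HA-(-1)^kA\,d_H^{\ot n}.
\]
Here $d_H^{\ot n}$ is the differential of the tensor product. This is the dg
operad of~\cite{MS}. A cycle of degree zero induces a local operation, so
there is a morphism of operads
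\[
\beta:Z_0(\dend)\to\cL .
\]
For $E=\R^N\times\R$, the main theorem of Markl and Shnider
\cite[Theorem~4.8]{MS}, combined with their Proposition~6.4, says that
$H_k(\dend(n))=0$ for $k>0$ and that $\beta$ induces an isomorphism
$H_0(\dend)\cong\cL$.

For $p\geq1$ let $\cQ(p)\subset\cL(p)$ consist of the operations
\[
\textstyle(\int w_1,\ldots,\int w_p)\longmapsto
\int G(\Eu w_1,\ldots,\Eu w_p),
\]
where $G:\src^{\ot p}\to W$ is an arbitrary LDO.

\begin{theorem}\label{main}
Let $E\to M$ be any fibre bundle with $N\geq1$ and $r\geq1$.
\begin{itemize}
\item[(i)] There is a morphism of operads $\rho:\cL\to Z_0(\dend)$ such that
$\beta\rho=\id$.
\item[(ii)] The map $\beta$ induces an isomorphism $H_0(\dend)\cong\cL$. For
all $n\geq1$ and all integers $k$,
\[
H_k(\dend(n))\cong H_{k+Nn}(\Omega_*)\ \oplus\
\begin{cases}
\cQ(n-s)^{\oplus\binom ns},&\text{if $k=-Ns$ with $0\leq s<n$,}\\
0,&\text{otherwise.}
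\end{cases}
\]
\end{itemize}
\end{theorem}

The proof is given in the next section. By~(ii), $\rho$ is a
quasi-isomorphism from $\cL$ to the suboperad
$Z_0(\dend)\oplus\dend_{>0}$. We make no claim about formality of the whole of
$\dend_*$.

\begin{corollary}\label{algebras}
Let ${\cal A}$ be an operad in vector spaces acting on $\cF$ by local
operations. The action lifts to an action of ${\cal A}$ on the complex
$\Omega_*$ by LDOs.
\end{corollary}

\begin{proof}
Compose ${\cal A}\to\cL$ with $\rho$.
\end{proof}

\begin{corollary}
Let $E=\R^N\times\R^r$ and put $\cQ(0):=\cF$. The homology of $\dend_*(n)$ is
concentrated in the degrees $-Ns$, $0\leq s\leq n$. In degree $-Ns$ it is
$\cQ(n-s)^{\oplus\binom ns}$, with one additional summand $\R$ when $s=n-1$.
\end{corollary}

\begin{proof}
In this case $H_0(\Omega_*)=\cF$, $H_N(\Omega_*)=\R$, and the other groups
vanish~\cite{An,Ol}.
\end{proof}

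\section{Proofs}\label{proofs}

We use the Koszul homotopy twice. Let $Y$ be a vector space and
$z=(z_1,\ldots,z_N)$. On $Y[z]\ot\bigwedge(dx^1,\ldots,dx^N)$ put
$d_z=\sum z_i\,dx^i\wedge$. On $k$-forms of degree $b>0$ in $z$ put
\[
\kappa=\frac1{b+N-k}\sum_i\frac{\partial}{\partial z_i}\,
i_{\partial/\partial x^i},
\]
and put $\kappa=0$ if $b=0$. Then
\begin{equation}\label{koszul}
d_z\kappa+\kappa d_z=\id-(\text{projection onto the $N$-forms with $b=0$}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{left}]
We first work over a chart, following~\cite{MS}. Every scalar LDO can be
written uniquely as $\sum_KD^KA_K$, where the $A_K$ are LDOs with $I_1=0$ in
all terms of~(\ref{expand}), and only finitely many $A_K$ are nonzero on
arguments of order at most $m$, for each $m$. Indeed, for fixed $m$ the change
from one expansion to the other is unitriangular with respect to $|I_1|$, and
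uniqueness makes the results for different $m$ compatible. Encode the operator
by $\sum z^KA_K$. Composition with $d_H$ becomes $d_z$, and $\kappa$ preserves
the finiteness condition. By~(\ref{koszul}) the complex is exact below degree
$N$, and in degree $N$ the operator $A$ is cohomologous to $A_0$.

Suppose $\Eu A=0$. Then $\Eu A_0=0$. The operator $A_0$ commutes with
multiplication of its first argument by functions of $x$. So every value $g$
of $A_0$ satisfies
\[
0=e^{z\cdot x}\,\Eu_a(e^{-z\cdot x}g)=\sum_J(z-D)^J\partial^a_Jg,
\qquad z\in\R^N.
\]
Taking the terms of highest degree in $z$, we find that all $\partial^a_Jg$
vanish. Thus $(\partial/\partial u^1)\circ A_0=0$. On arguments of order at
most $m$, the principal symbol of this composition is the principal symbol of
$A_0$ times a nonzero linear form with constant coefficients. Hence $A_0=0$.

For the global statement, form the \v Cech complex of the finite cover
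$\{U_\nu\}$ with coefficients in $O^*$. The partition of unity shows that its
total cohomology is $H^*(O^*)$. Over each intersection of charts the argument
above applies, and there is cohomology only in degree $N$. It follows that
$H^k(O^*)=0$ for $k<N$ and that $H^N(O^*)$ injects into
$\prod_\nu H^N(O^*|_{U_\nu})$. If $A$ has exact values, then $\Eu A=0$. So the
class of $A$ vanishes over every chart, and hence globally.
\end{proof}

We turn to part~(ii) of the theorem. Let $\red_*(p)\subset\dend_*(p)$ be the
subcomplex of operators which vanish whenever one argument is the constant
$1\in\Omega^0$. Put $\red_*(0):=\Omega_*$.

\begin{lemma}\label{split}
There is an isomorphism of complexes
\[
\dend_*(n)\cong\bigoplus_{S\subset\{1,\ldots,n\}}\red_{*+N|S|}(n-|S|).
\]
\end{lemma}

\begin{proof}
Grade forms by their usual degree. This changes $\dend_*(n)$ only by a shift
and the suspension signs, and it makes $\Omega^*$ a commutative dg algebra with
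unit. Put
\[
(e_jA)(\omega_1,\ldots,\omega_n):=
\pm A(\omega_1,\ldots,\omega_{j-1},1,\omega_{j+1},\ldots,\omega_n)
\wedge\omega_j,
\]
with the Koszul sign for moving $\omega_j$ to the end. The $e_j$ are commuting
idempotent chain maps. Consider the summand on which $e_j=\id$ for $j\in S$ and
$e_j=0$ for $j\notin S$. Substituting $1$ in the positions belonging to $S$
identifies it with $\red_*(n-|S|)$; the inverse is given by wedge products.
Since $1\in\Omega_N$, each substitution raises the degree by $N$.
\end{proof}

The differential of $\red_*(p)$ is a sum $\delta'+\delta''$, where $\delta'$
acts on the output and $\delta''$ on the inputs.

\begin{lemma}\label{right}
For $p\geq1$, the $\delta''$-homology of $\red_*(p)$ is concentrated in the
components all of whose inputs are top forms. An LDO $A:W^{\ot p}\to W$ with
$\delta''A=0$ has the form $G\circ\Eu^{\ot p}$ for an LDO $G$.
\end{lemma}

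\begin{proof}
Multiplication of the output by $\lambda_\nu$ commutes with $\delta''$, so it
is enough to prove both statements over a chart.

Let $\cP=\R[x^i,u^a_J]$. For $A$ as in~(\ref{expand}), define a multilinear map
on $\cP$, with values in local functions on the chart, by
\[
A^\natural(P_1,\ldots,P_p):=\sum c_{I_1,\alpha_1,\ldots,I_p,\alpha_p}
\prod_j(D^{I_j}\partial^{\alpha_j}P_j)(0).
\]
Up to factorials, the functionals $P\mapsto(D^I\partial^\alpha P)(0)$ are dual
to the monomials $x^Iu^\alpha$. So $A\mapsto A^\natural$ is a bijection onto
the maps with the following property:
\begin{equation}\label{fin}
\parbox{0.8\textwidth}{for each $m$, the map vanishes on all but finitely many
tuples of monomials of order at most $m$.}
\end{equation}
The operator $A$ vanishes on the constant $1$ in a given position if and only
if $A^\natural$ does. By~(\ref{comm}), the expansions of
$D^I\partial^\alpha D_i$ and $D^I\partial^\alpha\Eu_a$ have constant
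coefficients. Therefore $A\mapsto A^\natural$ commutes with substitution of
$D_i$ or $\Eu_a$ into any argument.

Call a linear map on $\cP$ {\em tame\/} if, on polynomials of order at most
$m$, it raises the order and lowers the polynomial degree by amounts bounded
in terms of $m$. Substitution of tame maps preserves~(\ref{fin}). We now
construct a tame homotopy on the complex $\Omega(\cP)$ of horizontal forms
with coefficients in $\cP$. It is the classical homotopy built from higher
Euler operators~\cite[Section~5.4]{Ol}.

On polynomials homogeneous of degree $e\geq1$ in the variables $u^a_J$, define
$\sigma:\cP\to\cP[z]$ and $\tau:\cP[z]\to\cP$ by
\[
\sigma(P):=\frac1e\sum_{a,J}u^a\,(z-D)^J\partial^a_JP,\qquad
\tau(z^KP):=D^KP.
\]
Then $\tau z_i=D_i\tau$, and $\sigma D_i=z_i\sigma$ by~(\ref{comm}). The
Leibniz rule gives $\tau(u^a(z-D)^JP)=u^a_JP$, so $\tau\sigma=\id$ by Euler's
formula for homogeneous polynomials. Put $h:=\tau\kappa\sigma$ for $e\geq1$.
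For $e=0$ let $h$ be the Poincar\'e homotopy on polynomial forms in $x$.
By~(\ref{koszul}),
\[
d_Hh+hd_H=\id-\Pi .
\]
Here $\Pi$ is evaluation at the origin on $0$-forms, is zero in degrees
$0<k<N$, and equals $\eta\Eu$ on top forms, where
$\eta(P_1,\ldots,P_r)=\frac1e\sum u^aP_a$ for $P_a$ of degree $e-1$ in the
$u^a_J$.

On polynomials of order at most $m$, each term of $\tau\kappa\sigma$ contains
one vertical derivative and at most $2m$ total derivatives. Thus $h$ is tame,
and so are $\eta$ and $\Pi$. The homotopy
$\sum_j\Pi^{\ot(j-1)}\ot h\ot\id^{\ot(p-j)}$ joins the identity of
$\Omega(\cP)^{\ot p}$ to $\Pi^{\ot p}$. It preserves the span of the tensors
having a factor $1$, because $h(1)=0$ and $\Pi(1)=1$. Hence the identity of
$(\red_*(p),\delta'')$ is homotopic to the map
$A^\natural\mapsto A^\natural(\eta\Eu)^{\ot p}$. That map is zero unless all
inputs are top forms, which proves the first statement.

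If $A:W^{\ot p}\to W$ and $\delta''A=0$, the same homotopy gives
$A^\natural=A^\natural(\eta\Eu)^{\ot p}$. Define $G$ by
$G^\natural=A^\natural\eta^{\ot p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The bicomplex $(\dend_*(n),\delta',\delta'')$ is bounded. By
Proposition~\ref{left}, its $\delta'$-homology is concentrated in the
components with output $W$. There it is the space of maps
$(\Omega_*)^{\ot n}\to\cF$ induced by LDOs. This space lies in degrees
$\leq0$, and its $\delta''$-cycles of degree zero form $\cL(n)$. So
$H_k(\dend(n))=0$ for $k>0$ and $H_0(\dend(n))\cong\cL(n)$.

Let $p\geq1$. By Lemma~\ref{split}, $\red_*(p)$ is a direct summand of
$\dend_*(p)$. It therefore has no homology in positive degrees, and its zeroth
homology injects into $\cL(p)$. By Lemma~\ref{right}, the inclusion of the
subcomplex
\[
\{A:W^{\ot p}\to\Omega_*;\ \delta''A=0\}\subset\red_*(p)
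\]
is a quasi-isomorphism. This subcomplex lies in degrees $\geq0$. Its elements of
degree zero are exactly the operators $G\circ\Eu^{\ot p}$, by the same lemma
and because $\Eu\,d_H=0$. Thus the homology of $\red_*(p)$ is $\cQ(p)$, placed
in degree zero. Lemma~\ref{split} now gives the formula.
\end{proof}

It remains to prove part~(i) for an arbitrary base. The actions given by
Theorem~\ref{flat} cannot be glued by a partition of unity, since the condition
of being a morphism of operads is not linear. We first construct an action on a
larger complex and then remove the excess.

For a module $Y$, let $C(Y)$ be the direct sum, over $1\leq s\leq N$, of the
acyclic complexes $\id:Y^{(\infty)}\to Y^{(\infty)}$ placed in degrees $s$ and
$s-1$.

\begin{lemma}\label{stable}
The complex $\Sp\oplus C(\cD)$, with the augmentation of $\Sp$, has the
structure of a smearing algebra.
\end{lemma}

\begin{proof}
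Choose an embedding $y:M\to\R^L$ and let $B'=B(y)$, see~(\ref{By}). Each $B'_s$
is a finite sum of copies of the $\cD$-module
$\cO[\nabla_1,\ldots,\nabla_L]={\rm Sym}_\cO(\cO^L)$. Write
$\cO^L=T\oplus T^\perp$ by means of $dy$. The $\cD$-linear map
\[
\cD\ot_\cO{\rm Sym}_\cO(T^\perp)\longrightarrow{\rm Sym}_\cO(\cO^L)
\]
extending the inclusion is filtered, and its associated graded map is the
isomorphism ${\rm Sym}(T)\ot{\rm Sym}(T^\perp)\cong{\rm Sym}(T\oplus T^\perp)$.
So it is an isomorphism, and $B'$ is a resolution of $\cO$ by countably
generated projective $\cD$-modules.

Let $B$ be the quotient of $B'$ by the dg ideal $B'_{>N}+dB'_{N+1}$. It is a
smearing algebra and a resolution of $\cO$ of length at most $N$. Since $\Sp$
has length $N$, Schanuel's lemma shows that $B_N$ is projective too.

Choose a chain map $\Sp\to B$ over the identity of $\cO$. Choose surjections
$\cD^{(\infty)}\to B_s$ for $1\leq s\leq N$; they define a chain map
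$C(\cD)\to B$. The sum $\Sp\oplus C(\cD)\to B$ is a quasi-isomorphism. It is
surjective in positive degrees by construction, and in degree zero because its
image contains $dB_1=\ker\epsilon$ and maps onto $\cO$. As $B$ is a bounded
complex of projectives, this surjection splits. Thus
$\Sp\oplus C(\cD)\cong B\oplus K$ for a complex $K$, compatibly with the
augmentations. Extend the product of $B$ by declaring all products with $K$ to
be zero.
\end{proof}

So $\cL$ acts on $\Omega_*\oplus C(W)$. We will show that this complex is
isomorphic to $\Omega_*$. The reason is that $J^\infty E$ has infinitely many
coordinates, so that information can be stored in derivatives of high order.

\begin{lemma}\label{store}
Let $0\leq k<N$ and $m\geq0$. There are a form $\omega\in\Omega^k$ and an LDO
$Z:\Omega^{k+1}\to\loc$ such that $Z$ vanishes on $\Omega^{k+1}_{\leq m}$ and
\[
Z\,d_H(g\omega)=g\qquad\text{for all }g\in\loc_{\leq m}.
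\]
\end{lemma}

\begin{proof}
Choose a section and a fibre metric for the affine bundle $J^{m+1}E\to J^mE$,
and let $q$ be the squared distance from the section. Choose $k$-forms
$\alpha_1,\ldots,\alpha_l$ on $M$ without a common zero, and put
$\omega:=\sum_{j=1}^lq^j\alpha_j$. Over a chart, for $\xi\in\R^N$,
\[
\sum_{|K|=m+2}\xi^K\partial^a_K(d_H\omega)=
\Bigl(\sum_{|J|=m+1}\xi^J\partial^a_Jq\Bigr)
\Bigl(\sum_i\xi_i\,dx^i\Bigr)\wedge\Bigl(\sum_jjq^{j-1}\alpha_j\Bigr).
\]
Fix a fibre of $J^{m+1}E\to J^mE$. On it $q$ is a nonconstant polynomial, since
$r\geq1$. As $k<N$, the right side is nonzero for a generic point of the fibre
and generic $\xi$. So, for some $a$, some $K$ with $|K|=m+2$ and some
coefficient $(d_H\omega)_I$, the function $\partial^a_K(d_H\omega)_I$ restricts
to a nonzero polynomial of degree less than $2l$ on this fibre.

Consequently each point of $J^{m+1}E$ has a neighbourhood on which some function
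$c=\partial^\gamma\partial^a_K(d_H\omega)_I$ has no zeros. Here
$\partial^\gamma$ is a product of fewer than $2l$ derivatives with respect to
coordinates of order $m+1$. Over this neighbourhood put
$Z\theta:=c^{-1}\partial^\gamma\partial^a_K\theta_I$. This operator kills forms
of order at most $m+1$, in particular $d_Hg\wedge\omega$ for
$g\in\loc_{\leq m}$, and it commutes with multiplication by such $g$. Hence
$Z\,d_H(g\omega)=g$. Glue these operators by a partition of unity on
$J^{m+1}E$. Their orders are at most $2l$, so the result is an LDO.
\end{proof}

\begin{lemma}\label{factor}
Let $0\leq k<N$. There are LDOs $\iota:W^{(\infty)}\to\Omega^k$ and
$\Lambda:\Omega^{k+1}\to W^{(\infty)}$ such that $\Lambda\,d_H\,\iota=\id$.
\end{lemma}

\begin{proof}
The line bundle $\bigwedge^NT^*M$ is a summand of a trivial bundle. So
$W^{(\infty)}$ is a retract of $V:=\loc^{(\infty)}$ by LDOs, and it suffices to
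prove the lemma with $V$ in place of $W^{(\infty)}$.

{\em Generators.} Let ${\rm pr}_j:V\to\loc$, $j\geq0$, be the projections. The
{\em generators of level\/} $m$ are the finitely many LDOs
\[
{\rm pr}_m\qquad\text{and}\qquad
\lambda_\nu\,\partial^a_J\,{\rm pr}_j\quad(j<m,\ |J|=m),
\]
where $\partial^a_J$ is taken in the chart $U_\nu$. They vanish on
$V_{\leq m-1}$, where $V_{\leq-1}=0$, and map $V_{\leq m}$ to $\loc_{\leq m}$.
Enumerate all generators as $Y_1,Y_2,\ldots$ so that the level $\ell(c)$ of
$Y_c$ is nondecreasing.

If an LDO $R:V\to V$ vanishes on $V_{\leq m-1}$, then there are LDOs
$R_c:\loc\to V$ such that
\begin{equation}\label{gen}
R=\sum_{\ell(c)=m}R_cY_c\qquad\text{on }V_{\leq m}.
\end{equation}
On the $m$-th summand, extend the restriction of $R$ to $\loc_{\leq m}$ by
adding its coordinate expressions multiplied by the $\lambda_\nu$. On the
$j$-th summand, $j<m$, the restriction of $R$ to $\loc_{\leq m}$ vanishes on
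$\loc_{\leq m-1}$. Its expression over $U_\nu$ therefore has the form
$\sum_{a,|J|=m}R^a_{\nu J}\partial^a_J$. Let $\chi_\nu$ be a function supported
in $U_\nu$ and equal to $1$ near the support of $\lambda_\nu$. Since $m\geq1$,
the derivatives $\partial^a_J$ commute with $\lambda_\nu$, and
\[
Rf=\sum_\nu R(\lambda_\nu f)=
\sum_{\nu,a,J}\chi_\nu R^a_{\nu J}(\lambda_\nu\partial^a_Jf).
\]
This proves~(\ref{gen}).

{\em The map $\iota$.} Choose inductively an integer $m_c$ greater than
$\ell(c)$ and greater than the orders of $\omega_1,\ldots,\omega_{c-1}$, and let
$\omega_c$ and $Z_c$ be given by Lemma~\ref{store} for $m_c$. Put
\[
\iota(f):=\sum_c(Y_cf)\,\omega_c .
\]
On $V_{\leq m}$ only the terms with $\ell(c)\leq m$ contribute, so $\iota$ is an
LDO.

{\em Recovering the generators.} For the indices $c$ of level $m$, define LDOs
$K_c:\Omega^{k+1}\to\loc$ by descending induction:
\[
K_c\theta:=Z_c\Bigl(\theta-\sum_{c'>c,\ \ell(c')=m}
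d_H\bigl((K_{c'}\theta)\,\omega_{c'}\bigr)\Bigr).
\]
They vanish on $\Omega^{k+1}_{\leq m}$. We claim that $K_c\,d_H\iota f=Y_cf$ for
$f\in V_{\leq m}$. By induction, for $\theta=d_H\iota f$ the argument of $Z_c$
is $\sum_{c'\leq c}d_H((Y_{c'}f)\omega_{c'})$. The terms with $c'<c$ have order
at most $m_c$ and are killed by $Z_c$. The term with $c'=c$ is mapped to $Y_cf$.

{\em The map $\Lambda$.} We construct LDOs $\Lambda_m$ with
$\Lambda_md_H\iota=\id$ on $V_{\leq m}$, starting with $\Lambda_{-1}=0$.
Apply~(\ref{gen}) to $R=\id-\Lambda_{m-1}d_H\iota$ and put
\[
\Lambda_m:=\Lambda_{m-1}+\sum_{\ell(c)=m}R_cK_c .
\]
This operator has the required property, and it agrees with $\Lambda_{m-1}$ on
$\Omega^{k+1}_{\leq m}$. So the sequence stabilizes on forms of any bounded
order. Its limit is an LDO $\Lambda$ with $\Lambda\,d_H\,\iota=\id$.
\end{proof}

\begin{proposition}\label{absorb}
There is an isomorphism of complexes $\Phi:\Omega_*\to\Omega_*\oplus C(W)$ such
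that $\Phi$ and $\Phi^{-1}$ are LDOs and $\Phi$ induces the identity of $\cF$.
\end{proposition}

\begin{proof}
For $1\leq s\leq N$, Lemma~\ref{factor} gives
$\iota^s:W^{(\infty)}\to\Omega_s$ and $\Lambda^s:\Omega_{s-1}\to W^{(\infty)}$
with $\Lambda^sd_H\iota^s=\id$. Write the elements of $C(W)_s$ as pairs $(v,w)$,
with differential $(v,w)\mapsto(0,v)$. The entry $v$ is absent for $s=0$ and $w$
is absent for $s=N$. The formulas
\[
i(v,w):=\iota^sv+d_H\iota^{s+1}w,\qquad
p'(\omega):=(\Lambda^sd_H\omega,\ \Lambda^{s+1}\omega)
\]
define chain maps $i:C(W)\to\Omega_*$ and $p':\Omega_*\to C(W)$. The composition
$p'i(v,w)=(v,w+\Lambda^{s+1}\iota^sv)$ is unitriangular, so its inverse is an
LDO. Thus $p:=(p'i)^{-1}p'$ is a chain map and an LDO with $pi=\id$.

Now apply the Eilenberg swindle. Separating even and odd indices gives an
isomorphism $\gamma=(\gamma_1,\gamma_2):C(W)\to C(W)\oplus C(W)$. Put
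\[
\Phi(\omega):=(\omega-ip\,\omega+i\gamma_1p\,\omega,\ \gamma_2p\,\omega).
\]
The inverse is
$(\omega,c)\mapsto\omega-ip\,\omega+i\gamma^{-1}(p\,\omega,c)$. Both maps are
LDOs. In degree zero $i$ takes values in exact forms, so $\Phi$ induces the
identity of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{stable}, Proposition~\ref{smear} and~(\ref{spencer}), the operad
$\cL$ acts on
\[
W\ot_\cD\bigl(\Sp\oplus C(\cD)\bigr)\cong\Omega_*\oplus C(W)
\]
by chain maps which are LDOs and which induce the given operations on $\cF$.
Denote this action by $\rho'$, and put
$\rho(A):=\Phi^{-1}\circ\rho'(A)\circ\Phi^{\ot n}$ for $A\in\cL(n)$.
\end{proof}

\section{Applications}\label{appl}

A {\em local Poisson bracket\/} is a Lie bracket on $\cF$ induced by an LDO
$\tilde l_2:W\ot W\to W$. This is the hypothesis under which
\cite[Theorem~6.7]{MS} produces a strong homotopy Lie algebra. We refer
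to~\cite{LM} for these algebras and their description by coderivations.

\begin{theorem}\label{poisson}
Let $\{-,-\}$ be a local Poisson bracket on a fibre bundle with $N\geq1$ and
$r\geq1$.
\begin{itemize}
\item[(i)] There is an LDO $[-,-]\in\dend_0(2)$ which makes $(\Omega_*,d_H)$ a
differential graded Lie algebra and induces $\{-,-\}$ on $\cF$. On top forms it
equals $\tilde l_2+d_H\mu$ for an LDO $\mu:W\ot W\to\Omega^{N-1}$.
\item[(ii)] Every strong homotopy Lie structure on $\Omega_*$ which consists of
LDOs, has $l_1=d_H$ and induces $\{-,-\}$ is isomorphic to this strict one. The
components of the isomorphism are LDOs, and its linear component is the
identity.
\end{itemize}
\end{theorem}

\begin{proof}
For~(i), apply Corollary~\ref{algebras} to the Lie operad. The operator $\mu$
exists by Proposition~\ref{left}.

Part~(ii) is the usual obstruction argument. Let $\{l_k\}$ be the given structure
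and $\{l'_k\}$ the strict one. Suppose that $l_k=l'_k$ for $k<n$, where $n\geq2$.
The structure equation in arity $n$ expresses $\delta l_n$ in terms of
$l_2,\ldots,l_{n-1}$. So $l_n-l'_n$ is a cycle in $\dend_{n-2}(n)$. By
Theorem~\ref{main}(ii) it is a boundary $\delta f_n$: for $n=2$ because both
brackets induce $\{-,-\}$, and for $n>2$ because its degree is positive. After
averaging we may assume that $f_n$ is graded skew symmetric.

Conjugate the coderivation corresponding to $\{l_k\}$ by the coalgebra
automorphism with components $\id$ and $\pm f_n$. For the appropriate sign, this
replaces $l_n$ by $l'_n$ and leaves the lower brackets unchanged. The new
brackets are finite sums of compositions of LDOs. The process ends by $n=N+2$,
since $\dend_k=0$ for $k>N$.
\end{proof}

\begin{corollary}\label{soloviev}
Let $P=(P^{ab})$ be a Hamiltonian matrix of total differential operators on
$\R^N\times\R^r$. There are bilinear LDOs $\mu^i$ such that
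\[
[f,g]_P=\sum_{a,b}\Eu_a(f)\,P^{ab}\,\Eu_b(g)+\sum_iD_i\,\mu^i(f,g)
\]
is skew symmetric and satisfies the Jacobi identity exactly. The bracket depends
linearly on $P$, so compatible Hamiltonian operators give compatible Lie
brackets on densities. If the coefficients of $P$ are differential polynomials,
or do not depend on $x$, then the same holds for the coefficients of $[-,-]_P$.
\end{corollary}

\begin{proof}
Use the action of Theorem~\ref{flat}, which is linear, together with the
description that follows it. The $\mu^i$ exist by Proposition~\ref{left}.
\end{proof}

In particular, for $P=D^3+2uD+u_x$, formula~(\ref{toybracket}) gives an exact Lie
bracket on densities for the second KdV structure.

By a theorem of Kirillov~\cite{Ki}, a local Lie bracket on the functions of a
finite dimensional manifold has order at most one in each argument. That theorem
does not apply here: the brackets above need not preserve any of the algebras
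$\loc_{\leq m}$, and their order on $\loc_{\leq m}$ may grow with $m$.

\end{document}
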